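\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm,top=3.5cm]{geometry}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Cpx}{\mathrm{Cpx}}
\newcommand{\perf}{\mathrm{perf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
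\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{eg}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Totalizations of dg-categories and stacks of twisted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC Classes: 18G35, 18N40, 18F20, 14F08

\begin{abstract}
We determine when the totalization of a cosimplicial dg-category computes its homotopy limit. The comparison functor is always quasi-fully faithful, and its essential image is given by a lifting condition in cosimplicial degree one. For an affine group scheme acting on a scheme, the condition holds for complexes of quasi-coherent sheaves. For complexes of arbitrary $\cO$-modules it fails already for a linear action of $\mathbb G_m$ on $\mathbb A^3_\CC$, contrary to an expectation of Block, Holstein and Wei. As an application of the criterion we show that twisted complexes on hypercovers compute the stackification of any presheaf of dg-categories on any site with fibre products. In particular, on every ringed space twisted perfect complexes form a stack and enhance the derived category of perfect complexes.
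\end{abstract}

\section{Introduction}

Gluing problems for complexes of sheaves lead to homotopy limits of cosimplicial dg-categories $\B^\bullet$. There are two explicit candidates for such a limit. The first is the dg-category $\Tw(\B^\bullet)$ of pairs $(E,\phi)$, where $E\in\B^0$ and $\phi=\phi^1+\phi^2+\cdots$ is a Maurer--Cartan element with $\phi^n$ a morphism of $\B^n$. The second is the \emph{totalization} $\Tot(\B^\bullet)$, defined by the usual equalizer. It is the subcategory of $\Tw(\B^\bullet)$ in which the data are also compatible with the codegeneracies $s^j$, so that for instance $s^0\phi^1=\id_E$. On a \v Cech nerve this is the classical requirement $a^{1,0}_{ii}=\id$ on a twisted complex in the sense of Toledo and Tong \cite{ToledoTong}.

Block, Holstein and Wei \cite{BHW} identified the totalization with the homotopy limit for Reedy fibrant diagrams, and applied this to open covers and to actions of discrete groups. They expected the same to hold for complexes of $\cO$-modules and actions of reductive groups. They also proved that twisted perfect complexes form a stack on hereditarily paracompact ringed spaces with a basis of $p$-good open sets. We prove the following.
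\begin{enumerate}
\item For every $\B^\bullet$ the functor $\Tot(\B^\bullet)\to\holim\B^\bullet$ is quasi-fully faithful. An object lies in its essential image if and only if the underlying object of $\B^0$ is homotopy equivalent to one whose identity lifts along $s^0:\B^1\to\B^0$ (Theorem \ref{thm:main}). This replaces Reedy fibrancy by a necessary and sufficient condition.
\item The condition holds for complexes of quasi-coherent sheaves and any action of an affine group scheme (Theorem \ref{thm:qcoh}). It fails for complexes of $\cO$-modules and $\mathbb G_m$ acting on $\mathbb A^3_\CC$ (Theorem \ref{thm:counter}).
\item For any presheaf $\F$ of dg-categories on a site with fibre products, the homotopy colimit of $\Tw\F(U_\bullet)$ over hypercovers is the stackification of $\F$ (Theorem \ref{thm:stack}). Hence the stack theorem of \cite{BHW} holds with no hypothesis on the ringed space (Theorem \ref{thm:perf}). On a quasi-compact quasi-separated scheme, ordinary covers produce all perfect complexes exactly when the diagonal is affine (Proposition \ref{prop:cech}).
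\end{enumerate}

\begin{rmk}
The closest earlier result is due to Arkhipov and \O rsted \cite{AO}, who proved that $\Tw(\B^\bullet)$ is always the homotopy limit. Gao and Varolgunes \cite{GV} extended this to pseudo-cosimplicial $A_\infty$-categories. The explicit description of the totalization in \cite[\S3.2]{BHW} leaves out the codegeneracy conditions, so it is really a description of $\Tw$. As a result Conjecture 1 of \cite{BHW} has two forms. For the explicit formula, which is how it is worded, it was proved in \cite{AO}. For the totalization, which is the expectation stated just before it, Theorem \ref{thm:counter} shows that it is false, and Theorem \ref{thm:qcoh} shows that quasi-coherence repairs it.
\end{rmk}

\begin{rmk}
Normalizing by successive gauge transformations follows the usual way of making an $A_\infty$-structure strictly unital, see \cite[Lemma 2.1]{Seidel}. For counits the first step can be obstructed. Homotopy counital comodules are studied in \cite{AO,AAL}. Theorem \ref{thm:stack} is a dg-categorical counterpart of the Verdier hypercovering theorem \cite{DHI,Jardine,Low}. The enhancement statement in Theorem \ref{thm:perf} was proved by Wei \cite{Wei} for $p$-good covers, and \cite{GV} treats Zariski covers with affine intersections.
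\end{rmk}

The link between the first and third results is the following. To lift a twisted complex along a local equivalence we refine a hypercover once in each simplicial degree. The degenerate part cannot be refined without disturbing the earlier steps. For a normalized twisted complex nothing needs to be lifted there, so the process converges.

Section \ref{sec:review} reviews $\Tw$ and $\Tot$. The comparison theorem is proved in Section \ref{sec:tot}. Section \ref{sec:equiv} deals with group actions, and Section \ref{sec:stack} with stacks.

\section{A review of totalizations and homotopy limits}\label{sec:review}

We work with dg-categories over a commutative ring $\Bbbk$ and with the Dwyer--Kan model structure, enlarging the universe when necessary. Pseudo-functors are rectified as in \cite[\S4.1]{BHW}. This replaces each dg-category by a strictly equivalent one and affects none of the conditions below.

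\subsection{Twisted objects}

Let $\B^\bullet$ be a cosimplicial dg-category with cofaces $\partial^i$ and codegeneracies $s^j$. For $E\in\B^0$ let $E_i\in\B^n$ be its image under the $i$th vertex $[0]\to[n]$. For a morphism $x$ of $\B^p$ let $x_{i_0\ldots i_p}$ be its image under the map $[p]\to[n]$ with values $i_0,\ldots,i_p$. Put
\[
C^n(E,F)=\Hom_{\B^n}(E_n,F_0),\qquad C(E,F)=\prod_{n\ge0}C^n(E,F)[-n].
\]
We call $n$ the \emph{level}, and write $x^n$ for the level $n$ component of $x$. For $x$ of level $p$ and internal degree $q$, and $y$ of level $r$, set
\[
x\cdot y=(-1)^{qr}x_{0\ldots p}\circ y_{p\ldots p+r},\qquad d'x=(-1)^pdx,\qquad \delta x=\sum_{i=1}^p(-1)^i\partial^ix .
\]
The product is associative, and $D=d'+\delta$ is a derivation of square zero for the total degree $|x|=p+q$.

Let $\phi\in C(E,E)$ and $\psi\in C(F,F)$ have total degree one and no component of level zero. Put
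\[
\Theta(\phi)=D\phi+\phi\cdot\phi,\qquad d_{\phi,\psi}\theta=D\theta+\psi\cdot\theta-(-1)^{|\theta|}\theta\cdot\phi .
\]
The Leibniz rule gives
\begin{equation}\label{eq:bianchi}
D\Theta(\phi)=\Theta(\phi)\cdot\phi-\phi\cdot\Theta(\phi),\qquad d_{\phi,\psi}^2\theta=\Theta(\psi)\cdot\theta-\theta\cdot\Theta(\phi).
\end{equation}
In particular the lowest nonzero component of $\Theta(\phi)$ is $d$-closed.

\begin{defi}
A \emph{twisted object} is a pair $(E,\phi)$ such that $\Theta(\phi)=0$ and $\phi^1$ is invertible in $H^0(\B^1)$. Twisted objects form a dg-category $\Tw(\B^\bullet)$ with morphism complexes $(C(E,F),d_{\phi,\psi})$.
\end{defi}

The Maurer--Cartan equation in level two is
\begin{equation}\label{eq:level2}
d\phi^2-\phi^1_{02}+\phi^1_{01}\circ\phi^1_{12}=0 .
\end{equation}
Applying the map $[2]\to[0]$ shows that $s^0\phi^1$ is idempotent in $H^0(\B^0)$. It is also invertible there, so it is homotopic to $\id_E$.

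\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item A closed morphism $\theta$ of degree zero is invertible in $H^0\Tw(\B^\bullet)$ if and only if $\theta^0$ is invertible in $H^0(\B^0)$.
\item If $(E,\phi)$ is a twisted object and $E\cong F$ in $H^0(\B^0)$, then $(E,\phi)$ is isomorphic in $H^0\Tw(\B^\bullet)$ to some $(F,\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $\theta^0$ is invertible. Composition with $\theta$ is a quasi-isomorphism on the graded pieces of the complete filtration by level, hence a quasi-isomorphism. The Yoneda lemma shows that $\theta$ is invertible. The converse is clear.

(2) Start with a homotopy equivalence $\theta^0:E\to F$. Suppose $\psi$ and $\theta$ have been chosen in levels $<n$ so that $\Theta=\Theta(\psi)$ and $\Xi=d_{\phi,\psi}\theta$ vanish in these levels. By \eqref{eq:bianchi} we have $d'\Theta^n=0$ and $d'\Xi^n=\Theta^n\cdot\theta^0$. Right multiplication by $\theta^0$ is a quasi-isomorphism $C^n(F,F)\to C^n(E,F)$, so its cone is acyclic. Hence there are $\psi^n,\theta^n$ with
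\[
d'\psi^n=-\Theta^n,\qquad d'\theta^n+\psi^n\cdot\theta^0=-\Xi^n ,
\]
and the induction continues. The equation for $n=1$ shows that $\psi^1$ is invertible up to homotopy. Now apply (1).
\end{proof}

\subsection{The totalization and the homotopy limit}

\begin{defi}
An element $x\in C^n$ is \emph{normalized} if $s^jx=0$ for $0\le j<n$. These elements form a subcomplex $N^n\subset C^n$. An element $\phi$ as above is \emph{unital} if $s^0\phi^1=\id$. It is a \emph{normalized twisting} if moreover $\phi^n\in N^n$ for $n\geq2$, and in this case a twisted object $(E,\phi)$ is called \emph{normalized}.
\end{defi}

Let $\Delta_\bullet(-)$ be Holstein's simplicial resolution \cite{Holstein}, with the corrections of \cite{AP}. The totalization is the end $\Tot(\B^\bullet)=\int_{[n]\in\mathbf\Delta}\Delta_n(\B^n)$. The injective maps of $\mathbf\Delta$ express an object or morphism of this end through its components on the top simplices. The surjective maps force these components to be normalized, because the degeneracies of $\Delta_\bullet$ insert identities and zeros. Thus $\Tot(\B^\bullet)$ consists of the normalized twisted objects and the normalized morphisms, while $\Tw(\B^\bullet)$ is the end over the injective maps alone. We write
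\[
\iota:\Tot(\B^\bullet)\longrightarrow\Tw(\B^\bullet)
\]
for the inclusion.

\begin{thm}[{\cite[Proposition 4.0.2]{AO}}]\label{thm:AO}
For every cosimplicial dg-category, $\Tw(\B^\bullet)$ is naturally a model of $\holim\B^\bullet$. In particular $\Tw$ preserves levelwise quasi-equivalences.
\end{thm}

This is a formal consequence of the fact that $\Delta_\bullet$ is a simplicial frame, and it needs no restriction on $\Bbbk$. (The lifting property required for Reedy fibrancy of $\Delta_\bullet$ is the inductive step in Lemma \ref{lem:transfer}(2), applied to the top face of a simplex.) From now on we regard $\iota$ as the comparison functor from the totalization to the homotopy limit.

\begin{rmk}
The version of $\Delta_n$ in \cite{BHW} allows morphisms, but not objects, to have arbitrary degenerate components. With that convention the totalization is the full subcategory of $\Tw(\B^\bullet)$ on the normalized objects. By Theorem \ref{thm:main} this is quasi-equivalent to $\Tot(\B^\bullet)$, so our results hold for both conventions.
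\end{rmk}

\section{The totalization of a cosimplicial dg-category}\label{sec:tot}

\subsection{Normalized cochains}

Let $\phi$ and $\psi$ be unital. On $C^p=C^p(E,F)$ we have the inner cofaces $\partial^1,\ldots,\partial^p$. We supplement them by defining
\[
\partial^0x=\psi^1_{01}\circ x_{1\ldots p+1},\qquad \partial^{p+1}x=x_{0\ldots p}\circ\phi^1_{p,p+1},\qquad bx=\sum_{i=0}^{p+1}(-1)^i\partial^ix .
\]
Then $b$ is the part of $d_{\phi,\psi}$ which raises the level by one. Unitality implies that all cosimplicial identities involving a codegeneracy hold.

\begin{lemma}\label{lem:preserve}
If $\phi$ and $\psi$ are normalized twistings, not necessarily Maurer--Cartan, then $d_{\phi,\psi}$ preserves normalized elements and $\Theta(\phi)$ is normalized.
\end{lemma}
\begin{proof}
If $x$ is normalized, then $s^jbx=(-1)^jx+(-1)^{j+1}x=0$. The operator $d'$ and products also preserve normalized elements, which proves the first claim. For $n\ge3$, the component $\Theta(\phi)^n$ is the sum of $d'\phi^n$, $b\phi^{n-1}$ and products of normalized elements. In levels one and two the claim follows from $s^0\phi^1=\id$ and the left side of \eqref{eq:level2}.
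\end{proof}

\begin{lemma}\label{lem:proj}
Let $(E,\phi)$ and $(F,\psi)$ be unital twisted objects.
\begin{enumerate}
\item The operators $\partial^i,s^j$ make $[n]\mapsto H^*(C^n)$ a cosimplicial graded module.
\item There is a natural chain map $\pi:C^n\to N^n$ which is the identity on $N^n$. The inclusion identifies $H^*(N^n)$ with the normalized part $\bigcap_j\ker s^j$ of $H^*(C^n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the operators are chain maps. The only cosimplicial identities which may fail on cochains are $\partial^1\partial^0=\partial^0\partial^0$ and its mirror image. These hold in cohomology by \eqref{eq:level2}.

For (2) put $\pi_j=1-\partial^js^j$ on $C^n$, for $0\le j<n$. Then $s^j\pi_j=0$, and for $i>j$ we have $s^i\pi_j=s^i-\partial^js^js^i$. Hence $\pi=\pi_0\pi_1\cdots\pi_{n-1}$ takes values in $N^n$. It fixes every normalized element and every normalized cohomology class. So $H^*(N^n)\to H^*(C^n)$ is injective with the stated image.
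\end{proof}

\subsection{The comparison theorem}

\begin{defi}
A \emph{connection} on $E\in\B^0$ is a morphism $\nabla:E_1\to E_0$ of degree zero in $\B^1$ with $s^0\nabla=\id_E$. It is not required to be closed or invertible, or to satisfy a cocycle condition.
\end{defi}

\begin{thm}\label{thm:main}
Let $\B^\bullet$ be any cosimplicial dg-category.
\begin{enumerate}
\item The functor $\iota:\Tot(\B^\bullet)\to\Tw(\B^\bullet)$ is quasi-fully faithful.
\item If $(E,\phi)$ is a twisted object and $E$ has a connection, then $(E,\phi)$ is strictly isomorphic to a normalized object $(E,\phi')$.
\item A twisted object $(E,\phi)$ lies in the essential image of $H^0(\iota)$ if and only if $E$ is isomorphic in $H^0(\B^0)$ to an object with a connection.
\end{enumerate}
Thus $\iota$ is a quasi-equivalence if and only if the condition in (3) holds for every twisted object.
\end{thm}
\begin{proof}
(1) Filter $\prod_nN^n[-n]\subset\prod_nC^n[-n]$ by level. Both filtrations are complete and exhaustive. By Lemma \ref{lem:proj}, the map of $E_1$-pages is the inclusion of the normalized complex of a cosimplicial module into its full cochain complex. This is a quasi-isomorphism, so the Eilenberg--Moore comparison theorem \cite[Theorem 5.5.11]{Weibel} applies.

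(2) Let $g\in C(E,E)$ have total degree zero and $g^0=\id$. Then $g$ is invertible, and it is a closed isomorphism from $(E,\phi)$ to the twisted object $(E,\phi')$ with
\begin{equation}\label{eq:gauge}
\phi'=\phi-(d_{\phi,\phi}g)\cdot g^{-1}.
\end{equation}
Write $s^0\phi^1=\id+dh$, and let $\nabla$ be a connection. Take $g=1-\nabla\circ h_1$, where $h_1$ is the image of $h$ under the vertex $1$. Then $\phi'^1=\phi^1-d(\nabla\circ h_1)$, so $s^0\phi'^1=\id$. We may therefore assume that $\phi$ is unital.

Now let $n\ge2$ and suppose that $\phi^2,\ldots,\phi^{n-1}$ are normalized. Put
\[
\chi=\phi^1+\cdots+\phi^{n-1}+\pi\phi^n,\qquad z=\phi^n-\pi\phi^n .
\]
The equation $\Theta(\phi)=0$ in levels $n$ and $n+1$ becomes
\[
\Theta(\chi)^n+d'z=0,\qquad \Theta(\chi)^{n+1}+bz+d'\phi^{n+1}=0 ,
\]
and $\Theta(\chi)$ is normalized by Lemma \ref{lem:preserve}. The first equation gives $d'z\in N^n\cap\ker\pi=0$. The second says that $b[z]$ lies in the normalized part of $H^*(C^{n+1})$.

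The cochain complex of a cosimplicial module is acyclic modulo its normalized subcomplex. Using Lemma \ref{lem:proj} we can therefore write
\[
z=bx+d'y+v,\qquad x\in C^{n-1},\quad dx=0,\quad y\in C^n,\quad v\in N^n,
\]
with $x$ and $y$ of total degree zero. For $g=1+x+y$, the element $d_{\phi,\phi}g$ equals $bx+d'y$ up to terms of level $>n$. So \eqref{eq:gauge} leaves the levels below $n$ unchanged and replaces $\phi^n$ by $\pi\phi^n+v\in N^n$. Since $g-1$ has level at least $n-1$, the composite of these isomorphisms over all $n$ converges.

(3) If $(E,\phi)$ is isomorphic to a normalized $(F,\psi)$, then $E\cong F$ in $H^0(\B^0)$ and $\psi^1$ is a connection on $F$. The converse follows from Lemma \ref{lem:transfer}(2) and part (2).
\end{proof}

\begin{coro}\label{cor:full}
If $s^0:\B^1\to\B^0$ is surjective on morphism complexes, then $\Tot(\B^\bullet)\simeq\holim\B^\bullet$.
\end{coro}

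The hypothesis is one half of the Reedy condition in degree one, and nothing is asked in higher degrees. It holds for example for complexes of projective modules over any cosimplicial ring. Some hypothesis is needed, as the following example shows.

\begin{eg}
Let $A=\Bbbk[t]\oplus\Bbbk[t]\epsilon$ with $|\epsilon|=-1$, $\epsilon^2=0$ and $d\epsilon=1-t$. Let $\B^n$ have objects $0,\ldots,n$, with $\Hom(i,i)=A$ and $\Hom(i,j)=tA$ for $i\ne j$, composition being multiplication. A map in $\mathbf\Delta$ acts on objects in the evident way and on morphisms by inclusion. Setting $t=1$ and $\epsilon=0$ gives a levelwise quasi-equivalence to the constant diagram $\Bbbk$, so $\holim\B^\bullet\simeq\Bbbk$. But $1\notin tA$, so the only object of $\B^0$ has no connection, and $\Tot(\B^\bullet)$ is empty.
\end{eg}

\section{Equivariant twisted complexes}\label{sec:equiv}

Let a group scheme $G$ act from the right on a scheme $X$, over some base. Let $[X/G]_n=X\times G^n$ be the associated simplicial scheme, and let $p,a:X\times G\to X$ be the projection and the action. For a complex of sheaves $E$ we have $E_0=p^*E$ and $E_1=a^*E$. A connection on $E$ is thus a map $a^*E^q\to p^*E^q$ for each $q$ which restricts to the identity on $X\times\{1\}$.

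\subsection{Quasi-coherent sheaves}

\begin{thm}\label{thm:qcoh}
Suppose that $G$ is affine over the base, or else flat, quasi-compact and quasi-separated. Let $\F$ assign to a scheme its dg-category of complexes of quasi-coherent sheaves. Then $\Tot\F([X/G]_\bullet)\to\holim\F([X/G]_\bullet)$ is a quasi-equivalence.
\end{thm}
\begin{proof}
Let $(E,\phi)$ be a twisted object and put $Q=a_*p^*E$, termwise. Let $G$ act on $X\times G$ by right translation of the second factor. Then $p$ is invariant and $a$ is equivariant. By affine or flat base change, the terms of $Q$ are equivariant quasi-coherent sheaves. In particular they have connections.

The adjoint of $\phi^1$ is a chain map $i:E\to Q$, and restriction to $X\times\{1\}$ is a chain map $r:Q\to E$. Their composite $ri=s^0\phi^1$ is homotopic to the identity. Hence $E$ is homotopy equivalent to the mapping telescope of
\[
Q\xrightarrow{ir}Q\xrightarrow{ir}\cdots,
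\]
see \cite[Proposition 3.2]{BN}. The terms of the telescope are direct sums of terms of $Q$. Pullbacks commute with direct sums, so these terms have connections. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{A counterexample for $\cO$-modules}

Let $\Cpx(Y)$ be the dg-category of complexes of all $\cO_Y$-modules on the Zariski space of $Y$.

\begin{thm}\label{thm:counter}
Let $G=\mathbb G_m$ act on $X=\mathbb A^3_\CC$ by $(x,z,w)g=(xg,z,w)$. Then
\[
\Tot\Cpx([X/G]_\bullet)\longrightarrow\holim\Cpx([X/G]_\bullet)
\]
is not quasi-essentially surjective. An object outside its essential image is carried by a two-term complex of skyscraper sheaves at the origin.
\end{thm}

Let $o$ be the origin and $A=\cO_{X,o}$. Let $\Gamma$ be the localization of $\CC[x,z,w,g^{\pm1}]$ at the multiplicative set $1+(x,z,w)$, and let $\Lambda=\cO_{X\times G,(o,1)}$. Both rings are $A$-algebras through $p^*$ and through $a^*$. For an $A$-module $V$ put
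\[
TV=V\otimes_{A,p^*}\Gamma,\qquad T'V=V\otimes_{A,p^*}\Lambda ,
\]
regarded as $A$-modules through $a^*$. Setting $g=1$ gives natural $A$-linear maps $\varepsilon:TV\to V$ and $\varepsilon:T'V\to V$.

We use $T$ to construct maps and $T'$ to test them. The elements of $\Gamma$ are regular along $\{o\}\times G$. So an $A$-linear map $V\to TW$ defines a sheaf map $a^*\mathcal V\to p^*\mathcal W$, where $\mathcal V,\mathcal W$ are the skyscrapers at $o$ with stalks $V,W$. In the other direction, a connection on any $\cO_X$-module $\mathcal Q$ gives an $A$-linear section of $\varepsilon:T'\mathcal Q_o\to\mathcal Q_o$, by taking the stalk at $(o,1)$.

Let $V_0=\CC[z,w]_{(z,w)}$, with $x$ acting as $z$. Put $V_n=T^nV_0$ and $V'_m=T'^mV_0$. These modules have the following description.
\begin{itemize}
\item $V_n$ is a localization of $\CC[z,w,g_1,\ldots,g_n]$, on which $x$ acts as $zg_1\cdots g_n$. The elements $1-cwg_j$, for $c\in\CC$, are invertible in it.
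\item $V'_m$ is the localization of $\CC[z,w,h_1,\ldots,h_m]$ at the elements $f(zh_1\cdots h_{i-1},z,w,h_i)$, where $f$ is a polynomial with $f(0,0,0,1)\ne0$. Here $x$ acts as $zh_1\cdots h_m$.
\end{itemize}
In particular $V'_m$ is a $z$-adically separated domain. The quotient $V'_m/z$ is a subring of $\CC(h)[[w]]$, where $h=(h_1,\ldots,h_m)$. Its elements are fractions whose denominators are products of polynomials, \emph{each involving at most one of the $h_i$}.

\begin{lemma}\label{lem:rigid}
If $m\ge n+2$, then $\Hom_A(V_n,V'_m)=0$.
\end{lemma}
\begin{proof}
Suppose $\lambda:V_n\to V'_m$ is nonzero. After dividing by a power of $z$, we may assume that its reduction $\bar\lambda:V_n\to V'_m/z$ is nonzero, say $\bar\lambda(Y)\neq0$. Since $\lambda$ commutes with $x$ and $z$, it takes multiplication by $g_1\cdots g_n$ to multiplication by $h_1\cdots h_m$. Put $r_\nu=\bar\lambda(Yg^\nu)$ for $\nu\in\mathbb N^n$. Then
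\begin{equation}\label{eq:diag}
r_{(l,\ldots,l)}=(h_1\cdots h_m)^l\,r_0\quad\text{for all }l\geq0,\qquad r_0\ne0 .
\end{equation}

Choose a countable field $K\subset\CC$ such that all $r_\nu$ lie in $K(w,h)$. Choose $c_1,\ldots,c_n\in\CC$ algebraically independent over $K$. Expanding geometric series modulo each power of $w$, and using $\CC[w]$-linearity, we find
\[
\Phi:=\bar\lambda\Big(Y\prod_{j}(1-c_jwg_j)^{-1}\Big)=\sum_\nu r_\nu\,c^\nu w^{|\nu|}\ \in\ K(h)[c][[w]] .
\]
A power series over a field which is rational over an extension is rational over the field itself. So $\Phi\in K(c)(w,h)$. Write it in lowest terms. Over $\CC$ its denominator divides a product of polynomials each involving at most one $h_i$. Conjugate absolutely irreducible factors involve the same variables, so each irreducible factor over $K(c)$ involves at most one $h_i$. Clearing denominators gives
\[
\Phi=\frac{P}{q_1\cdots q_m},\qquad P\in K[c,w,h],\quad 0\neq q_i\in K[c,w,h_i].
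\]

We now use the partial fraction argument of Leinartas \cite{Leinartas}. The $q_i$ are $m$ polynomials in the $n+1<m$ variables $c,w$ over $K(h)$. So there is a nontrivial relation $\sum_\mu a_\mu q^\mu=0$ with $a_\mu\in K[h]$. Among the indices with $a_\mu\ne0$ choose $\mu^0$ of least total degree, and put $a=a_{\mu^0}$. Then
\[
a\Phi=-\sum_{\mu\ne\mu^0}a_\mu P\prod_{i=1}^m q_i^{\,\mu_i-\mu^0_i-1}.
\]
In each nonzero term we have $\mu_i>\mu_i^0$ for some $i$, and that term is then a polynomial in $h_i$. Hence, for large $s$, the operator $L=(\partial/\partial h_1\cdots\partial/\partial h_m)^s$ annihilates $a\Phi$. Taking the coefficient of $c^\nu$ gives $L(ar_\nu)=0$ for all $\nu$.

Let $r\in K(h)$ be a nonzero coefficient of $ar_0$ as a series in $w$. By \eqref{eq:diag} we have $L((h_1\cdots h_m)^lr)=0$ for all $l$. Expand $r$ in $K((h_1))\cdots((h_m))$ and choose a monomial $h^\kappa$ which occurs in it. The operator $L$ acts termwise, shifts all exponents by the same amount, and does not kill $h^\kappa(h_1\cdots h_m)^l$ for large $l$. This is a contradiction.
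\end{proof}

\begin{coro}\label{cor:vanish}
Let $Q$ be an $A$-module such that $\varepsilon:T'Q\to Q$ has an $A$-linear section. Then every composite of $A$-linear maps $V_n\xrightarrow{\alpha}Q\xrightarrow{\beta}V_0$ is zero.
\end{coro}
\begin{proof}
Iterating the section gives a section $\nabla_m$ of the natural map $\varepsilon^m:T'^mQ\to Q$. By naturality $\beta\alpha=\varepsilon^m\circ T'^m\beta\circ\nabla_m\circ\alpha$. This factors through a map $V_n\to V'_m$, and we take $m=n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{The module.} Let $S$ be the $\CC[z]$-module of sequences $(s_n)_{n\ge0}$ in $\CC[z]$ which tend to zero $z$-adically. Let $S_0$ be the submodule of finite sequences, and let $M'=\bigoplus_nV_n$. Define $M$ as the pushout of
\[
M'\longleftarrow A\otimes_{\CC[z]}S_0\longrightarrow A\otimes_{\CC[z]}S ,
\]
where the $n$th basis vector of $S_0$ is sent to $1\in V_n$. Since $A$ is flat over $\CC[z]$, there is an exact sequence
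\[
0\to M'\to M\to M''\to0,\qquad M''=A\otimes_{\CC[z]}(S/S_0).
\]

Define $A$-linear maps $t:M\to M$ and $\phi:M\to TM$ as follows. On $V_0$ both are zero. On $V_n$ with $n\ge1$, let $t=T^{n-1}\varepsilon:V_n\to V_{n-1}$, and let $\phi$ be the identification $V_n=TV_{n-1}$. On $A\otimes S$ let $t$ be the shift $(s_n)\mapsto(s_{n+1})$, and let $\phi(f\otimes s)=(1\otimes ts)\otimes a^*f$. These definitions agree on $A\otimes S_0$, and $\phi t=T(t)\phi$.

The map $t$ is locally nilpotent on $M'$, so $1-t$ is invertible on $M'$. An eventually constant null sequence is finite, so $1-t$ is injective on $S/S_0$. It is therefore injective on $M''$ and on $M$.

\emph{The twisted object.} Let $\M,\M',\M''$ be the corresponding skyscraper sheaves, and let
\[
E=[\,\M\xrightarrow{1-t}\M\,]
\]
in degrees $-1$ and $0$. The sheaf map $\phi:a^*\M\to p^*\M$ commutes with $t$, so it defines a chain map $\phi^1:E_1\to E_0$.

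On $\M''$ the map $\phi$ is the composite of $t$ with the evident equivariant structure. The vertex maps $X\times G^n\to X$ are flat. Hence $\phi_{01}\phi_{12}-t\phi_{02}$ takes values in the pullback of $\M'$, and $s^0\phi-t$ takes values in $\M'$. So we can define
\[
\psi=(1-t)^{-1}(\phi_{01}\phi_{12}-t\phi_{02})-\phi_{02},\qquad \psi_0=(1-t)^{-1}(s^0\phi-t)-1 .
\]
These maps commute with $t$, and
\[
\phi_{01}\phi_{12}-\phi_{02}=(1-t)\psi,\qquad s^0\phi-1=(1-t)\psi_0 .
\]
Regard $\phi^2=-\psi$ as a map of degree $-1$ from $E_2$ to $E_0$. Then \eqref{eq:level2} holds. Likewise $\psi_0$ is a homotopy between $s^0\phi^1$ and the identity.

Put $\phi^n=0$ for $n\geq 3$. The level three component of $\Theta(\phi^1+\phi^2)$ is a closed map $E_3\to E_0$ of degree $-1$, by \eqref{eq:bianchi}. It vanishes because $1-t$ is injective. The higher components vanish for degree reasons. Finally, pull back \eqref{eq:level2} along the maps $X\times G\to X\times G^2$ given by $(y,g)\mapsto(y,g,g^{-1})$ and $(y,g)\mapsto(yg,g^{-1},g)$. This shows that $\phi^1$ has right and left homotopy inverses. Thus $(E,\phi^1+\phi^2)$ is a twisted object.

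\emph{The obstruction.} By Theorem \ref{thm:main} it remains to show that $E$ is not homotopy equivalent to a complex $\mathcal Q$ with a connection. Suppose it is. Taking stalks at $o$ in degree zero, we get an $A$-linear map $H:M\to M$ such that
\[
u=1+(1-t)H
\]
factors through $\mathcal Q^0_o$.

Let $\pr:M\to V_0$ be the projection on $M'$ and the map $f\otimes s\mapsto fs_0$ on $A\otimes S$. Put $\pr_j=\pr\circ t^j$. For every $v\in M$, the sequence $\pr_j(v)$ tends to zero $z$-adically. By Corollary \ref{cor:vanish}, $\pr_j\circ u$ vanishes on $M'$. We have $M=M'+z^dM$ for every $d$, and $V_0$ is $z$-adically separated. Hence $\pr_j\circ u=0$.

Apply this to $e=1\otimes(z^{n^2})_{n\geq0}$, and put $v=-H(e)$. We obtain
\[
z^{j^2}=\pr_j(v)-\pr_{j+1}(v)\quad\text{for all } j .
\]
Summing over $j$ gives $\pr_0(v)=\sum_{j\ge0}z^{j^2}$ in $\CC[[z,w]]$. The left side is a rational function, and the right side is not, since it has unbounded gaps. This contradiction completes the proof.
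\end{proof}

\section{The stack of twisted complexes}\label{sec:stack}

\subsection{Hypercovers and local equivalences}

Let $\cC$ be a small site with fibre products, for instance the site of open subsets of a space. Let $\Fam(\cC)$ be the category of those presheaves of sets which are coproducts of representables. It is closed under fibre products. A presheaf of dg-categories $\F$ on $\cC$ extends to $\Fam(\cC)$ by $\F(\coprod c_i)=\prod\F(c_i)$.

\begin{defi}
A map $W\to U$ of simplicial objects of $\Fam(\cC)$ is a \emph{hypercover} if for every $n\ge0$ the map
\[
W_n\longrightarrow R_n:=U_n\times_{M_nU}M_nW
\]
is a local epimorphism. Here $M_n$ is the matching object, so $R_0=U_0$.
\end{defi}

The presheaf $R_n$ is an iterated fibre product over $U_n$, so it lies in $\Fam(\cC)$. Hypercovers are stable under composition and base change. For a simplicial object $X$ of $\Fam(\cC)$, let $HC(X)$ be the category of hypercovers of $X$ of cardinality at most $\kappa$. Here $\kappa$ is any infinite cardinal bounding the sizes of $\cC$ and $X$, and all constructions below stay within this bound.

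We call $W$ \emph{split} if $W_n=L_nW\amalg Z_n$ for every $n$, where $L_n$ is the latching object. A split hypercover of $U$ can be built by induction on $n$: once $W$ is given below degree $n$, choose any local epimorphism $Z_n\to R_n$ in $\Fam(\cC)$. In particular split hypercovers exist. If $W$ is split, then $s^0:\F(W_1)\to\F(W_0)$ is the projection to a factor, so every object has a connection. Moreover a cochain of level $n$ is normalized exactly when it vanishes on $L_nW$.

A \emph{stack} is a presheaf of dg-categories with descent for all hypercovers of objects. Equivalently \cite{DHI}, it is a hypercomplete sheaf with values in the $\infty$-category $\mathbf D$ of dg-categories. A hypercover $W\to U$ is a local weak equivalence, so a stack $\F$ satisfies $\holim\F(U_\bullet)\simeq\holim\F(W_\bullet)$. We write $\F\to\F^\sharp$ for the stackification, and represent it by a map of strict presheaves \cite[Proposition 4.2.4.4]{HTT}.

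\begin{defi}
A map $f:\F\to\G$ is a \emph{local equivalence} if it satisfies the following conditions.
\begin{enumerate}
\item Every object of $\G(c)$ is locally isomorphic in $H^0$ to an object in the image of $f$.
\item For $E,E'\in\F(c)$, the maps $H^n\Hom(E,E')\to H^n\Hom(fE,fE')$ of presheaves on $\cC/c$ become isomorphisms after sheafification.
\end{enumerate}
\end{defi}

The next lemma is standard, and we include the argument for convenience.

\begin{lemma}\label{lem:local}
On any small site, $\F\to\F^\sharp$ is a local equivalence. Every local equivalence $f:\F\to\G$ induces an objectwise quasi-equivalence $\F^\sharp\to\G^\sharp$.
\end{lemma}
\begin{proof}
The $\infty$-category $\mathbf D$ is compactly generated by the finite cell dg-categories \cite[Proposition 2.2]{TV}. Hypersheafification of presheaves of spaces is left exact. It follows that, for compact $K$, the presheaf $\Map(K,\F^\sharp)$ is the hypersheafification of $\Map(K,\F)$.

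Recall from \cite{Toen} that $\pi_0\Map(\Bbbk,\mathcal A)$ is the set of isomorphism classes in $H^0(\mathcal A)$. Let $K_n$ be freely generated by two objects and a closed morphism of degree $n$ between them. The fibre of $\Map(K_n,\mathcal A)\to\Map(\Bbbk,\mathcal A)^2$ over $(E,E')$ is the Dold--Kan space of $\tau_{\le0}(\Hom(E,E')[n])$. Taking $K=\Bbbk$ and $K=K_n$ proves the first claim.

Consequently $f^\sharp$ is a local equivalence of stacks. For a stack the Dold--Kan spaces above are hypersheaves, so $f^\sharp$ is objectwise quasi-fully faithful. Then $\Map(\Bbbk,\F^\sharp)\to\Map(\Bbbk,\G^\sharp)$ is a locally surjective monomorphism of sheaves of spaces. It is therefore an equivalence.
\end{proof}

\subsection{Stackification by twisted complexes}

We make $HC(X)$ a site by declaring a single morphism $W\to U$ to be a covering when it is a hypercover. A presheaf $\F$ on $\cC$ gives a presheaf $T_\F(U)=\Tw\F(U_\bullet)$ on $HC(X)$.

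\begin{prop}\label{prop:lift}
If $f:\F\to\G$ is a local equivalence on $\cC$, then $T_\F\to T_\G$ is a local equivalence on $HC(X)$.
\end{prop}
\begin{proof}
By functorial factorization and Theorem \ref{thm:AO}, we may assume that $f$ is an objectwise fibration. Then objects of $\G$ lift locally to $\F$ on the nose. The maps on morphism complexes are surjective, and every cocycle in their kernels is locally a coboundary.

\emph{Objects.} Let $(F,\psi)\in T_\G(U)$. After passing to a split hypercover we may assume that $\psi$ is normalized, by Theorem \ref{thm:main}(2). We construct a split hypercover $W\to U$ and a normalized lift $(E,\phi)$ over $W$. First choose a local epimorphism $W_0\to U_0$ over which $F$ lifts to an object $E$.

Suppose $W$ and $\phi$ have been constructed below degree $n$. Taking $R_n$ in degree $n$ extends $W$ to an $n$-truncated simplicial object. So the level $n$ component $\Theta^n$ of $\Theta(\phi^1+\cdots+\phi^{n-1})$ is defined over $R_n$. It is closed by \eqref{eq:bianchi}, and $f\Theta^n=-d'\psi^n$. Choose a lift $\tilde\psi$ of $\psi^n$ over $R_n$. Then $\Theta^n+d'\tilde\psi$ is a cocycle in the kernel of $f$. Over some local epimorphism $Z_n\to R_n$ it equals $d'y$, with $y$ in the kernel.

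Put $W_n=L_nW\amalg Z_n$. On $Z_n$ let $\phi^n=\tilde\psi-y$. On $L_nW$ let $\phi^n=\id$ if $n=1$, and $\phi^n=0$ if $n\geq2$. Then $f\phi^n=\psi^n$, because $\psi$ is normalized. The equation $d'\phi^n+\Theta^n=0$ holds on $Z_n$ by construction. It holds on $L_nW$ because $\Theta^n$ vanishes there, by Lemma \ref{lem:preserve}. For $n=1$, the class of $\phi^1$ is locally invertible, since $f$ is a local equivalence. We refine $Z_1$ so that it is invertible. This completes the induction.

\emph{Morphisms.} Let $(E,\phi),(E',\phi')\in T_\F(U)$. The map induced by $f$ on their morphism complex is surjective. So it suffices to show that a cocycle $\theta$ in its kernel becomes a coboundary in the kernel over some hypercover. As before we may assume that both objects are normalized. The projection $\pi$ of Lemma \ref{lem:proj} commutes with $f$, so $f$ is also surjective on normalized cochains. By Theorem \ref{thm:main}(1) and the five lemma, we may assume that $\theta$ is normalized.

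We construct a split $W\to U$ and a normalized $\eta$ in the kernel with $d_{\phi,\phi'}\eta=\theta$. Suppose this is done below degree $n$. The level $n$ component $\xi$ of $\theta-d_{\phi,\phi'}(\eta^0+\cdots+\eta^{n-1})$ is defined over $R_n$. It is $d$-closed and lies in the kernel, and it is normalized by Lemma \ref{lem:preserve}. Choose a local epimorphism $Z_n\to R_n$ over which $\xi=d'\eta^n$ with $\eta^n$ in the kernel, and put $\eta^n=0$ on $L_nW$.
\end{proof}

\begin{defi}
The dg-category of \emph{twisted complexes on $X$ with coefficients in $\F$} is
\[
\Tw_\F(X)=\hocolim_{U\in HC(X)^{op}}\Tw\F(U_\bullet).
\]
\end{defi}

As in \cite[\S4.5]{BHW}, the assignment $c\mapsto\Tw_\F(c)$ is made into a presheaf on $\cC$ by homotopy left Kan extension from the category of pairs $(c,U)$. That category is fibred over $\cC$ by base change of hypercovers, so the Kan extension has the values given above.

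\begin{thm}\label{thm:stack}
Let $\F$ be any presheaf of dg-categories on $\cC$, and let $X$ be any simplicial object of $\Fam(\cC)$. There is a natural equivalence
\[
\Tw_\F(X)\simeq\holim_{[n]\in\mathbf\Delta}\F^\sharp(X_n).
\]
In particular $\Tw_\F$ is a stack on $\cC$, and it is the stackification of $\F$.
\end{thm}
\begin{proof}
We first show that $\hocolim_{HC(X)^{op}}$ takes local equivalences to equivalences. Let $Y$ be a space. The constant presheaf $Y$ on $HC(X)$ has descent for the \v Cech nerve of each covering morphism, since $\mathbf\Delta$ is weakly contractible. So it is a sheaf. It is the limit of the constant sheaves on the Postnikov truncations of $Y$, and truncated sheaves are hypercomplete, so it is hypercomplete. Therefore the constant presheaf $\underline{\mathcal A}$ on any dg-category $\mathcal A$ is a stack. For any presheaf $T$ on $HC(X)$ we obtain
\[
\Map(\hocolim T,\mathcal A)\simeq\Map(T,\underline{\mathcal A})\simeq\Map(T^\sharp,\underline{\mathcal A}),
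\]
and the claim follows from Lemma \ref{lem:local}.

By Lemma \ref{lem:local} and Proposition \ref{prop:lift}, the map $T_\F\to T_{\F^\sharp}$ is a local equivalence. Hence $\Tw_\F(X)\simeq\Tw_{\F^\sharp}(X)$. By Theorem \ref{thm:AO} and descent for $\F^\sharp$, the map $T_{\F^\sharp}(X)\to T_{\F^\sharp}(U)$ is a quasi-equivalence for every $U\in HC(X)$. The category $HC(X)$ has a terminal object, so it is weakly contractible. Thus $\Tw_{\F^\sharp}(X)\simeq T_{\F^\sharp}(X)\simeq\holim\F^\sharp(X_\bullet)$.
\end{proof}

\subsection{Twisted perfect complexes}

Let $\mathcal R$ be any sheaf of rings on $\cC$, not necessarily commutative, and take $\Bbbk=\mathbb Z$. Let $\Perf(c)$ be the dg-category of bounded complexes of $\mathcal R|_c$-modules whose terms are locally direct summands of finite free modules. Write $\Tw_\perf=\Tw_\Perf$.

Let $\Inj(c)$ be the dg-category of K-injective complexes of $\mathcal R|_c$-modules. Restriction has an exact left adjoint, so it preserves K-injectivity, and $\Inj$ is a presheaf. Let $\Inj_\perf\subset\Inj$ consist of the perfect complexes. Then $H^0\Inj_\perf(c)$ is the derived category $D_\perf(c,\mathcal R)$ of perfect complexes.

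Descent for derived categories is well known, see for instance \cite{HS}. We give a proof in the generality needed here, using a variant of the sheafification functor of \cite{Wei}.

\begin{lemma}\label{lem:inj}
The presheaves $\Inj$ and $\Inj_\perf$ are stacks.
\end{lemma}
\begin{proof}
Perfectness is a local condition, so it is enough to treat $\Inj$. Let $U\to c$ be a hypercover, with structure maps $j_n:U_n\to c$. For a complex $I$ on $c$, let $\rho I$ be the twisted object $(I|_{U_0},\phi^1=\id)$.

Let $(E,\phi)$ be a twisted object with values in complexes of modules. The dg-functor $I\mapsto\Hom((E,\phi),\rho I)$ is corepresented by a complex $S(E)$ with underlying graded module $\bigoplus_nj_{n!}E_n[n]$. Its identity corresponds to a closed morphism $\eta:(E,\phi)\to\rho S(E)$.

The map $\phi^1$ is a descent datum on each cohomology sheaf of $E$. So these sheaves are restrictions of sheaves $\mathcal H^q$ on $c$. The increasing filtration of $S(E)$ by $n$ is exhaustive and bounded below. The first page of its spectral sequence consists of the complexes $\mathbb Z[U_\bullet]\otimes\mathcal H^q$. The sheafified chain complex $\mathbb Z[U_\bullet]$ of a hypercover is a flat resolution of $\mathbb Z$ \cite[Tag 01GF]{Stacks}. Hence $H^q(S(E))=\mathcal H^q$, and $\eta^0$ is a quasi-isomorphism.

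If $E$ is K-injective, compose $\eta$ with a K-injective resolution $S(E)\to I$. The level zero component of the composite is a homotopy equivalence, so $(E,\phi)\cong\rho I$ by Lemma \ref{lem:transfer}. This proves quasi-essential surjectivity. For $(E,\phi)=\rho I'$ the same computation shows that the counit $S(\rho I')\to I'$ is a quasi-isomorphism. So $\Hom(I',I)\to\Hom(\rho I',\rho I)$ is a quasi-isomorphism for K-injective $I$.
\end{proof}

\begin{thm}\label{thm:perf}
On every ringed site with fibre products, and in particular on every ringed space, there is an equivalence $\Tw_\perf\simeq\Inj_\perf$. Thus $\Tw_\perf$ is a stack, and $\Tw_\perf(c)$ is a dg-enhancement of $D_\perf(c,\mathcal R)$. For a simplicial object $X$ we have $\Tw_\perf(X)\simeq\holim\Inj_\perf(X_\bullet)$.
\end{thm}
\begin{proof}
Let $\mathcal P(c)$ be the dg-category of quasi-isomorphisms $E\to I$, with $E\in\Perf(c)$ and $I\in\Inj(c)$. Its morphism complexes are the standard homotopy fibre products of
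\[
\Hom(E,E')\longrightarrow\Hom(E,I')\longleftarrow\Hom(I,I').
\]
The second arrow is a quasi-isomorphism, so $\mathcal P\to\Perf$ is an objectwise quasi-equivalence. The first arrow is a quasi-isomorphism on the level of sheaves, since $E$ is locally a bounded complex of summands of finite free modules. Every perfect complex is locally resolved by such an $E$. So $\mathcal P\to\Inj_\perf$ is a local equivalence. Lemmas \ref{lem:local} and \ref{lem:inj} give $\Perf^\sharp\simeq\Inj_\perf$, and Theorem \ref{thm:stack} applies.
\end{proof}

We finish by showing that hypercovers cannot in general be replaced by covers. The statement is reminiscent of Totaro's result that the resolution property forces an affine diagonal \cite{Totaro}.

\begin{prop}\label{prop:cech}
Let $X$ be a quasi-compact and quasi-separated scheme. Every perfect complex on $X$ comes from a twisted perfect complex on the \v Cech nerve of some open cover if and only if $X$ has affine diagonal.
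\end{prop}
\begin{proof}
If the diagonal is affine, an affine cover has affine intersections. On an affine scheme $\mathcal P\to\Inj_\perf$ is a quasi-equivalence, so Lemma \ref{lem:inj} shows that this cover produces all perfect complexes. This direction is essentially Wei's theorem \cite{Wei}.

For the converse, let $x,y\in X$ and choose affine open sets $U\ni x$ and $V\ni y$. Write $U\cap V=\bigcup_{l=1}^rU_{f_l}$ with $f_l\in\cO(U)$. The Koszul complex $K$ of $f_1,\ldots,f_r$ is acyclic on $U\cap V$, so it extends by zero to a perfect complex on $U\cup V$. The class of $K\oplus K[1]$ in $K_0$ vanishes. By \cite[Proposition 5.2.2]{TT} it therefore extends to a perfect complex on $X$.

Represent this extension by a twisted perfect complex $(E_i,\phi)$ on a cover $\{W_i\}$. Choose affine open sets with $x\in U'\subset U\cap W_i$ and $y\in V'\subset V\cap W_j$. On an affine scheme, bounded complexes of vector bundles which are isomorphic in the derived category are homotopy equivalent. So $E_j|_{V'}$ is contractible, and $E_i|_{U'}$ is homotopy equivalent to $K\oplus K[1]$. Since $\phi^1_{ij}$ is a homotopy equivalence, $K$ is contractible on $U'\cap V'$. Hence the $f_l$ generate the unit ideal of $\cO(U'\cap V')$.

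Each $(U'\cap V')_{f_l}=U'_{f_l}\cap V'$ is an intersection of two affine open subsets of $V$, so it is affine. It follows that $U'\cap V'$ is affine. The open sets $U'\times V'$ obtained in this way cover $X\times X$, so the diagonal is affine.
\end{proof}

\begin{rmk}
The affine plane with doubled origin is Noetherian and its diagonal is not affine. So the enhancement theorem for affine covers of Noetherian schemes, as quoted in \cite[\S4.4]{BHW}, needs a hypothesis on the intersections. Theorem \ref{thm:perf} applies to this scheme without change.
\end{rmk}

\end{document}
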